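\documentclass[11pt,letterpaper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bx}{{\mathbf x}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Realizing infinite sets as mapping degree sets of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
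We study which sets of integers are mapping degree sets of closed oriented $3$-manifolds. Let $T_k$ be the set of integers $rq^k$ with $q\geq2$ and $|r|\leq q$. We prove that a set containing some $T_k$ is a mapping degree set of $3$-manifolds if and only if it is recursively enumerable. Hence, for any $\varepsilon>0$, every recursively enumerable set containing $0$ is realized in dimension three with only $O(X^\varepsilon)$ exceptions in $[-X,X]$. We also realize in dimension three, with no exceptions, every finite union of arithmetic progressions that contains $0$, and every set built from additive submonoids of $\Z$ by sums and products. A single target manifold serves for all of these sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given closed oriented connected manifolds $M$ and $M'$ of equal dimension, we write
$$
D(M,M')=\{\deg(f)\mid f\colon M\to M'\}\subset\Z
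$$
for their mapping degree set. The realization problem of Neofytidis, Wang, and Wang \cite{NWW} asks which subsets of $\Z$ have this form; see \cite{Neo} for a survey.

Two necessary conditions are known. The set must contain $0$, and, as L\"oh and Uschold observed \cite[Proposition A.1]{LU}, it must be recursively enumerable, because one can list the simplicial maps defined on iterated subdivisions of $M$. In the other direction, Costoya, Mu\~noz, and Viruel \cite{CMV} realized every finite set containing $0$, and they did so with $3$-manifolds; see also \cite{NSTWW}.

For infinite sets, Costoya, Mu\~noz, Valverde-Morales, and Viruel \cite{CMVV} considered the class $\mathcal C$ generated by the additive submonoids of $\Z$ under sums and products. They realized every set $F\cdot C$ with $C\in\mathcal C$ and $F$ a finite set containing $0$. Their manifolds are built from products of large dimension. They left open the remaining case of \cite[Problem 1.6]{NWW}, that of progressions such as $\{-1,0,1,2,\ldots\}$.

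This paper concerns infinite sets in dimension three. Product constructions are not available there, and the possible targets are few: $D(M,M')$ is finite whenever $M'$ has a prime factor that has a hyperbolic piece, has $\widetilde{SL}_2$ geometry, or is a nontrivial graph manifold \cite{DSW}. The self-mapping degree sets of $3$-manifolds are all known, and are given by explicit formulas \cite{SWWZ}. We show that, nevertheless, mapping degree sets of $3$-manifolds are very nearly as general as the two necessary conditions allow.

Throughout the paper,
$$
N=N_0\,\#\,(S^1\times S^2),
$$
where $N_0$ is the Nil manifold defined in Section~\ref{sec:target}. For $k\geq1$, let
$$
T_k=\{rq^k\mid q,r\in\Z,\ q\geq2,\ |r|\leq q\}.
$$
This set is recursive, contains $0$, and has at most $2X^{2/k}$ elements in $[-X,X]$ for $X\geq1$. Our main result solves the realization problem for every set that contains one of these sparse sets.

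\begin{thmx}\label{thm:main}
Let $A\subset\Z$ contain $T_k$ for some $k\geq1$. The following are equivalent:
\begin{enumerate}
\item $A$ is recursively enumerable;
\item $A$ is a mapping degree set in some dimension;
\item $A=D(M,N)$ for some closed oriented connected $3$-manifold $M$.
\end{enumerate}
\end{thmx}

Applying it to $A\cup T_k$ gives a statement about arbitrary sets.

\begin{corx}\label{cor:main}
For every recursively enumerable set $A\subset\Z$ containing $0$ and every $k\geq1$, there is a closed oriented connected $3$-manifold $M$ with
$$
D(M,N)=A\cup T_k.
$$
In particular, $D(M,N)$ and $A$ contain the same $k$-th-power-free integers, and they differ in at most $2X^{2/k}$ elements of $[-X,X]$.
\end{corx}

For the infinite sets considered in \cite{CMVV}, and for arithmetic progressions, no exceptions are needed.

\begin{thmx}\label{thm:exact}
Let $A\subset\Z$ contain $0$. Suppose that $A$ is a finite union of sets, each of which is an arithmetic progression (finite or infinite, and not necessarily containing $0$) or a set $F\cdot C$ with $F$ finite and $C\in\mathcal C$. Then $A=D(M,N)$ for some closed oriented connected $3$-manifold $M$.
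\end{thmx}

Thus \cite[Problem 1.6]{NWW} has a positive answer already in dimension three.

The proofs are completed in Section~\ref{sec:proofs}, and they have two ingredients. The topological one, Theorem~\ref{thm:sandwich}, produces $3$-manifolds whose degrees to $N$ are governed by the points of a prescribed algebraic variety. One would like to combine it with the theorem of Davis, Putnam, Robinson, and Matiyasevich that recursively enumerable sets are Diophantine. However, the degree of a map to $N_0$ is a homogeneous function, so the manifold sees rational points as well as integral ones. The arithmetic ingredient, Theorem~\ref{thm:gap}, is a refinement of their theorem in which every non-integral rational solution has a large denominator. Such solutions can only contribute degrees in $T_k$.

Several ideas come from earlier work. Prescribing cup and Massey products of $3$-manifolds goes back to Sullivan \cite{Su} and to Cochran, Gerges, and Orr \cite{CGO}, and our degree formula is a version of Whitehead's integral \cite{Wh}. Diophantine equations were encoded in homotopy problems in \cite{CKMVW}. Anisotropic quadratic forms were used to control denominators by J.~Robinson \cite{Ro} and Poonen \cite{Po09}. Recovering an integer from a congruence on an elliptic curve of rank one is a method from \cite{Po02}, and comparing heights on such a curve in order to do arithmetic is an idea of Garcia-Fritz, Pasten, and Vidaux \cite{GPV}.

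We do not know whether the hypothesis $T_k\subset A$ can be removed from Theorem~\ref{thm:main}. For instance, our results do not decide whether $\{0,1,2,4,8,\ldots\}$ is a mapping degree set of $3$-manifolds.

\section{Diophantine sets and denominators}\label{sec:arith}

By a \emph{system} we mean a finite set $W$ of polynomial equations with integer coefficients, and $W(\Z)$, $W(\Q)$ denote its sets of solutions. We allow an inequality $F\geq0$ as an abbreviation for $F=w_1^2+\cdots+w_4^2$, with four new variables. For $x\in\Q^s$, let $\den(x)$ be the least positive integer $q$ with $qx\in\Z^s$. The aim of this section is the following result.

\begin{theorem}\label{thm:gap}
For every recursively enumerable set $A\subset\Z$ there is a system $W$, in variables $x=(x_1,\ldots,x_s)$, such that:
\begin{enumerate}
\item $A=\{x_1\mid x\in W(\Z)\}$;
\item every $x\in W(\Q)\smallsetminus W(\Z)$ satisfies $\den(x)>x_1^2+2$.
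\end{enumerate}
\end{theorem}

We need two lemmas. The first excludes small primes from all denominators, provided that two parameters have been chosen correctly. The second makes it possible to enforce that choice.

\subsection{Excluding small primes}
Let $J\geq2$ be an integer. Call $(P,\kappa)\in\Z^2$ \emph{$J$-admissible} if $P$ is the product of the primes $p\leq J$, and $\Delta=4\kappa+1$ is a prime that is congruent to $5$ modulo $8$ and is a quadratic non-residue modulo every odd prime dividing $P$. Such pairs exist by Dirichlet's theorem. Consider the equation
\begin{equation}\label{eq:shield}
z_1^2+z_1z_2-\kappa z_2^2-P\bigl(z_3^2-(4\kappa+1)y^4\bigr)=1 .
\end{equation}

\begin{lemma}\label{lem:shield}
Let $(P,\kappa)$ be $J$-admissible.
\begin{enumerate}
\item For every $y\in\Z$, equation \eqref{eq:shield} has a solution $z\in\Z^3$.
\item If $(y,z)\in\Q^4$ satisfies \eqref{eq:shield}, then no prime $p\leq J$ divides $\den(y,z)$.
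\end{enumerate}
\end{lemma}

\begin{proof}
(1) Substituting $z_1=t_1-t_2$, $z_2=2t_2$, $z_3=t_3$, it suffices to represent the odd integer $m=1-P\Delta y^4$ by the form $t_1^2-\Delta t_2^2-Pt_3^2$. An indefinite integral ternary form of squarefree determinant is alone in its genus \cite[Chapter 15, Theorem 21]{CS}. An integer that is represented over $\R$ and over every $\Z_p$ is represented by some form in the genus \cite[Chapter 9, Theorem 1.3]{Cas}. So we need only check the local conditions.

If $p$ is odd and divides $P\Delta$, then $m$ is a square in $\Z_p$. If $p\nmid P\Delta$, the form is unimodular of rank three and represents all of $\Z_p$. Finally, $t_1^2-\Delta t_2^2$ takes the values $1,3,5,7$ modulo $8$ at $(1,0)$, $(0,1)$, $(1,2)$, $(2,1)$, so it represents every unit of $\Z_2$.

(2) Let $p\leq J$. The form $\nu(s,t)=s^2+st-\kappa t^2$ has no nontrivial zero modulo $p$, so $v_p(\nu(s,t))=2\min\{v_p(s),v_p(t)\}$. Equation \eqref{eq:shield} reads
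$$
\nu(z_1,z_2)-P\,\nu(z_3-y^2,2y^2)=1 .
$$
When nonzero, the first term has even valuation and the second has odd valuation. Hence both valuations are nonnegative, and $z_1$, $z_2$, $z_3-y^2$, $2y^2$ are $p$-integral. Then so are $y$ and $z_3$, also for $p=2$.
\end{proof}

\subsection{An integrality test}
Fix an elliptic curve $E$ with $E(\Q)\cong\Z$ in short integral Weierstrass form, for instance $Y^2Z=X^3-2Z^3$, and let $R$ generate $E(\Q)$. Let $(X_m,Y_m,Z_m)$ be coprime integer coordinates of $mR$, and let $H_m$ be the Euclidean norm of this vector. We take $(X_0,Y_0,Z_0)=(0,1,0)$. For $m\neq0$ we have $(X_m,Y_m,Z_m)=(A_mB_m,Y_m,B_m^3)$ with $B_m>0$ coprime to $A_mY_m$. We use four standard facts, in which $c>0$ is a constant:
\begin{enumerate}[(E1)]
\item $\log H_m=cm^2+O(1)$;
\item $\log Z_m\sim cm^2$ as $|m|\to\infty$;
\item $\gcd(Z_m,Z_{m'})=Z_{\gcd(m,m')}$;
\item $X_{km}Y_m\equiv kX_mY_{km}\pmod{Z_m}$ for $m\neq0$ and $k\in\Z$.
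\end{enumerate}
Here (E1) comes from the canonical height, and (E2) is Siegel's theorem \cite[VIII.9 and IX.3]{Sil}. The other two come from the formal group \cite[IV and VII.2]{Sil}. Indeed, the multiples $mR$ with $p^j\mid B_m$, together with the origin, form a subgroup, which gives (E3). If $p\mid B_m$, the parameter $t=-X_m/Y_m$ has $v_p(t)=v_p(B_m)$. Multiplication by $k$ is given by an odd power series $kt+\cdots\in\Z[[t]]$, which gives (E4).

\begin{lemma}\label{lem:test}
There is a system $\mathcal T$ in variables $(y,J,w)$, where $w$ is a tuple, such that:
\begin{enumerate}
\item for all $y,J\in\Z$ there is an integral $w$ with $(y,J,w)\in\mathcal T(\Z)$;
\item if $(y,J,w)\in\mathcal T(\Q)$ and $\den(y,J,w)\leq J$, then $y\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce four triples of variables $\bx=(X,Y,Z)$, $\bx'=(X',Y',Z')$, $\bx^+$, $\bx^-$. Each triple is required to satisfy the equation of $E$ and a B\'ezout equation $w_1X+w_2Y+w_3Z=1$, with its own new variables $w_i$. We require that $\bx^\pm$ represent the translate by $\pm R$ of the point represented by $\bx'$. This is a system, because the graph of a translation is a closed subvariety of $\mathbb P^2\times\mathbb P^2$ defined over $\Q$. Finally, with new variables $s,t$ and a large integer constant $L$, we require
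\begin{gather}
Z'=sZ,\qquad X'Y-yXY'=tZ,\label{eq:a}\\
\|\bx^+\|^2\leq\|\bx\|^2\|\bx^-\|^2,\qquad \|\bx^-\|^2\leq\|\bx\|^2\|\bx^+\|^2,\label{eq:b}\\
Z^2\geq L^2J^{14}(1+y^2)^4.\label{eq:c}
\end{gather}

(1) Take the coprime coordinates of $mR$, $ymR$ and $(ym\pm1)R$. Then \eqref{eq:a} is solvable in integers by (E3) and (E4). For large $m$, condition \eqref{eq:b} holds by (E1) and condition \eqref{eq:c} holds by (E2).

(2) Let $q=\den(y,J,w)\leq J$. Suppose that $\bx$ and $\bx'$ represent $mR$ and $m'R$. Then $\bx=\gamma(X_m,Y_m,Z_m)$ with $q\gamma\in\Z$, and the B\'ezout equation gives $q/\gamma\in\Z$. In particular $1/q\leq|\gamma|\leq q$. The same holds for the other three triples; we write $\gamma'$ for the factor of $\bx'$. By \eqref{eq:c},
\begin{equation}\label{eq:big}
Z_m\geq Lq^6(1+y^2)^2 .
\end{equation}
So $m\neq0$, and $|m|$ is as large as we wish once $L$ is large. All implied constants below depend only on $E$.

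The first equation in \eqref{eq:a} gives $q^3Z_{m'}=(qs)(q\gamma)(q/\gamma')Z_m$. By (E3), $Z_m$ divides $q^3Z_g$, where $g=\gcd(m,m')$. If $g\leq|m|/2$, then
$$
Z_m\leq q^3H_g\leq Z_m^{1/2}\exp\bigl(cm^2/4+O(1)\bigr),
$$
which contradicts (E2) for large $L$. Hence $m'=km$ for some $k\in\Z$.

By \eqref{eq:b} we have $H_{m'\pm1}\leq q^3H_mH_{m'\mp1}$. Then (E1) gives $4c|m'|\leq cm^2+3\log q+O(1)$, and so $|k|=O(\log Z_m)$.

The second equation in \eqref{eq:a} gives $q^2(X_{m'}Y_m-yX_mY_{m'})=(qt)(q/\gamma')Z_m$. Together with (E4), this shows that $Z_m$ divides $q^2(y-k)X_mY_{m'}$. Both $A_m$ and $Y_{m'}$ are coprime to $B_m$, so $B_m^2$ divides the integer $q^2(y-k)$. On the other hand, by \eqref{eq:big},
$$
|q^2(y-k)|\leq Z_m^{1/3}\bigl(Z_m^{1/4}+O(\log Z_m)\bigr)<Z_m^{2/3}=B_m^2
$$
for large $L$. Therefore $y=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The set of triples $(n,P,\kappa)$ such that $n\in A$ and $(P,\kappa)$ is $(n^2+2)$-admissible is recursively enumerable. By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat}, it is the projection of the set of integer zeros of a polynomial $\Phi(n,P,\kappa,w)$. Put $x_1=n$, and build $W$ in three steps.
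\begin{enumerate}[(i)]
\item Start with the equations $\Phi=0$ and $J=n^2+2$.
\item For each variable $y$ of $\Phi$, add a copy of $\mathcal T(y,J,\cdot)$ with new auxiliary variables.
\item For each variable $y$ occurring in (i) or (ii), add a copy of \eqref{eq:shield} with new variables $z$.
\end{enumerate}
Assertion (1) follows from Lemmas~\ref{lem:test}(1) and \ref{lem:shield}(1).

Let $x\in W(\Q)$ satisfy $\den(x)\leq J$. By Lemma~\ref{lem:test}(2), all variables of $\Phi$ are integers, so $(P,\kappa)$ is $J$-admissible. Every variable of $W$ occurs as a $y$ or as a $z_i$ in an equation from step (iii). By Lemma~\ref{lem:shield}(2), no prime $p\leq J$ divides $\den(x)$. Hence $\den(x)=1$, which proves (2).
\end{proof}

\section{The target manifold}\label{sec:target}

From now on, $3$-manifolds are closed, oriented and connected unless we say otherwise.

\subsection{The manifold $N_0$}
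Let $\cH$ be the Heisenberg group, that is, $\R^3$ with the product
$$
(u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+uv'-vu').
$$
The commutator of these two elements is $(0,0,2(uv'-vu'))$. Let $\tau$ be the automorphism $(u,v,z)\mapsto(-u,-v,z)$. In $\cH\rtimes\langle\tau\rangle$ put
$$
a=(1,0,0),\qquad b=(0,1,0),\qquad \sigma=(0,0,\tfrac12)\tau,\qquad \Lambda=\Z^3,\qquad G=\Lambda\cup\Lambda\sigma .
$$
Then $G$ is a group, generated by $a,b,\sigma$. We write its elements as $g=(u(g),v(g),z(g))\tau^i$, and set $\omega(g)=(-1)^i$. If $g\notin\Lambda$, then $g^2=(0,0,2z(g))\neq1$, so $G$ is torsion-free. It acts on $\cH$ properly and cocompactly, preserving orientation. Thus
$$
N_0=G\backslash\cH
$$
is an aspherical $3$-manifold with fundamental group $G$.

For a $3$-manifold $M$, every homomorphism $\rho\colon\pi_1(M)\to G$ is induced by a map $M\to N_0$. We write $\deg(\rho)$ for its degree, so that $\rho_*[M]=\deg(\rho)[N_0]$ in $H_3(G)$.

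\begin{lemma}\label{lem:G}
\begin{enumerate}
\item For each odd integer $p$ there is an endomorphism $\theta_p$ of $G$, of degree $p^2$, with $\theta_p(a)=a^p$, $\theta_p(b)=b$ and $\theta_p(\sigma)=\sigma^p$.
\item Every nontrivial subgroup of $G$ surjects onto $\Z/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The automorphism $(u,v,z)\mapsto(pu,v,pz)$ of $\cH$ commutes with $\tau$, carries $G$ into itself, and has Jacobian $p^2$.

(2) A nontrivial subgroup of $\Lambda$ is finitely generated, torsion-free and nilpotent, so it surjects onto $\Z$. For the other subgroups, note that $g\mapsto 2z(g)+2u(g)v(g)$ is a homomorphism $G\to\Z/4$ that sends each element of $G\smallsetminus\Lambda$ to a generator.
\end{proof}

For a homomorphism $\chi$ from a group to $\C^*$, let $\C_\chi$ denote the corresponding one-dimensional module. We use $\R_\chi$ in the same way when $\chi$ is real. The functions $u,v\colon G\to\Z$ are cocycles with coefficients in $\R_\omega$. The next lemma shows that their pullbacks determine the degree.

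\begin{lemma}\label{lem:degree}
Let $M$ be a $3$-manifold and $\chi\colon\pi_1(M)\to\{\pm1\}$ a homomorphism. There is a quadratic form $Q$ on the kernel of the cup product
$$
{\textstyle\bigwedge^2}H^1(M;\R_\chi)\longrightarrow H^2(M;\R)
$$
with the following property. If $\rho\colon\pi_1(M)\to G$ satisfies $\omega\circ\rho=\chi$, then $[u\circ\rho]\wedge[v\circ\rho]$ lies in this kernel, and
$$
\deg(\rho)=Q\bigl([u\circ\rho]\wedge[v\circ\rho]\bigr).
$$
\end{lemma}

\begin{proof}
For an exact $2$-form $\Omega=d\vartheta$ on a $3$-manifold, put $I(\Omega)=\int\vartheta\wedge\Omega$. By Stokes' theorem this does not depend on $\vartheta$, and it is a quadratic function of $\Omega$.

Suppose that $\Omega=\alpha\wedge\beta$, where $\alpha,\beta$ are closed $1$-forms with coefficients in $\R_\chi$. If $\alpha$ is replaced by $\alpha+dh$, then $\vartheta$ can be replaced by $\vartheta+h\beta$, and $I$ changes by
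$$
\int\vartheta\wedge d(h\beta)=\int\alpha\wedge\beta\wedge h\beta=0 .
$$
By symmetry, $I(\alpha\wedge\beta)$ depends only on the cohomology classes of $\alpha$ and $\beta$.

The forms $du,dv$ descend to $N_0$ as closed forms with coefficients in $\R_\omega$, and they represent the classes $[u],[v]$. The form $\vartheta_0=\frac12(u\,dv-v\,du-dz)$ is $G$-invariant and satisfies $d\vartheta_0=du\wedge dv$. Since $\vartheta_0\wedge d\vartheta_0$ is a volume form, the number $I_0=I(du\wedge dv)$ is nonzero. If a smooth map $f$ induces $\rho$, then $f^*du\wedge f^*dv$ is exact and $\deg(\rho)=I(f^*du\wedge f^*dv)/I_0$.

Now choose closed representatives for the classes in $H^1(M;\R_\chi)$, depending linearly on the class. This assigns an exact $2$-form $\Omega_\xi$ to each $\xi$ in the kernel of the cup product, linearly in $\xi$. Set $Q(\xi)=I(\Omega_\xi)/I_0$.
\end{proof}

\subsection{The summand $S^1\times S^2$}
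The role of the second summand of $N$ is to select the surjective homomorphisms to $G$.

\begin{proposition}\label{prop:surj}
Let $M$ be a $3$-manifold whose fundamental group does not surject onto $\Z/4*\Z/4$. Then
$$
D\bigl(M\#(S^1\times S^2),N\bigr)=\{0\}\cup\{\deg(\rho)\mid \rho\colon\pi_1(M)\to G\text{ surjective}\}.
$$
\end{proposition}

\begin{proof}
Let $\rho$ be surjective of degree $d\neq0$. The following construction is standard; compare \cite{RW}. Remove open balls from $M$ and $N_0$ to obtain $M^\circ$ and $N_0^\circ$, and fix a map $\partial M^\circ\to\partial N_0^\circ$ of degree $d$. Since $\pi_2(N_0^\circ)\cong\Z G$, the obstruction to extending it to a map $M^\circ\to N_0^\circ$ that induces $\rho$ lies in
$$
H^3(M^\circ,\partial M^\circ;\Z G)\cong H_0(M^\circ;\Z G)\cong\Z .
$$
The last isomorphism is given by the augmentation, because $\rho$ is onto. If we extend over the $3$-cells into $N_0$ and cone off over the removed ball, we obtain a map $M\to N_0$ inducing $\rho$. Its degree differs from $d$ by the obstruction, up to sign, so the obstruction vanishes.

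Next, the product of the identity of $S^1$ with a cyclic branched covering of $S^2$ of degree $d$ pulls back a small ball centered on the branch locus to a ball. Gluing the two maps along the boundary spheres gives $d\in D(M\#(S^1\times S^2),N)$.

Conversely, take a map of degree $d\neq0$, and let $\varphi\colon\pi_1(M)*\Z\to G*\Z$ be the induced homomorphism. Its image $H$ has finite index, say $n$. It is generated by $K=\varphi(\pi_1(M))$ and one further element $t'$. Compose the map with the pinch $N\to N_0$. Since $H_3(\Z)=0$, the composite $\pi_1(M)\to G*\Z\to G$ has degree $d$. In particular $K$ is not cyclic.

By Kurosh's theorem, $K$ is a free product of infinite cyclic groups and nontrivial subgroups of conjugates of $G$. By Lemma~\ref{lem:G}(2) and the hypothesis, there is only one factor. So after conjugating we may assume that $K\subset G$. It remains to prove that $K=G$.

Consider the $n$-sheeted covering of $N_0\vee S^1$ defined by $H$. If the preimage of $N_0$ has $j\leq n$ components, then
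$$
H=(H\cap G)*G_2*\cdots*G_j*F_{n-j+1},
$$
where the $G_i$ are nontrivial and the last factor is free of rank $n-j+1\geq1$. The quotient of $H$ by the normal closure of $H\cap G$ is generated by $t'$. This forces $j=n=1$, so $K$ and $t'$ generate $G*\Z$.

Since $d\neq0$, the module $V=\Q[G/K]$ is finite-dimensional. Let a generator $t$ of the factor $\Z$ act trivially on it. For $x\in V^K$ and $x'\in V$, there is a cocycle $\zeta$ on $G*\Z$ with $\zeta(g)=gx-x$ for $g\in G$ and $\zeta(t)=x'$. These cocycles form a space of dimension $\dim V^K-1+\dim V$. They all vanish on $K$, so each is determined by $\zeta(t')\in V$. Hence $\dim V^K=1$. Thus $K$ acts transitively on $G/K$, which means that $K=G$.
\end{proof}

\section{Realization of algebraic sets by mapping degrees}\label{sec:realization}

For $\Sigma\subset\Z^s$, let $\overline\Sigma(\Q)$ be the set of rational points of the Zariski closure of $\Sigma$ in affine space. This section is devoted to the following theorem.

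\begin{theorem}\label{thm:sandwich}
For $j=1,\ldots,l$, let $\Sigma_j\subset\Z^{s_j}$ be nonempty, with $s_j\geq1$, and let $c_j\in\Z$. For every sufficiently large integer $e$ there is a $3$-manifold $M$ such that
$$
\bigcup_{j}\{8x_1+c_j\mid x\in\Sigma_j\}\subset D(M,N)\subset
\{0\}\cup\bigcup_j\bigl\{\den(x)^{4e}(8x_1+c_j)\mid x\in\overline{\Sigma}_j(\Q)\bigr\}.
$$
\end{theorem}

We shall construct a group $\Gamma$ with one surjection onto $G$ for each point of each $\Sigma_j$. We then construct a $3$-manifold that has the same twisted first cohomology as $\Gamma$.

\subsection{A surgery lemma}
In this section, a \emph{character} is a homomorphism to $\{\pm1,\pm i\}$. Every cocycle $\zeta$ with coefficients in $\C_\chi$ satisfies
\begin{equation}\label{eq:comm}
\zeta([g,h])=(1-\chi(h))\zeta(g)-(1-\chi(g))\zeta(h).
\end{equation}

\begin{lemma}\label{lem:inflation}
Let $K$ be a normal subgroup of a group $\pi$, and let $\chi$ be a nontrivial character with $H^1(\pi;\C_\chi)\neq0$. Suppose that every cocycle with coefficients in $\C_\chi$ vanishes on $[\pi,K]$. Then $\chi$ is trivial on $K$, and $H^1(\pi/K;\C_\chi)\to H^1(\pi;\C_\chi)$ is an isomorphism.
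\end{lemma}

\begin{proof}
If $\chi(h)\neq1$ for some $h\in K$, then \eqref{eq:comm} shows that every cocycle is a coboundary. So $\chi$ is trivial on $K$. Choosing $g$ with $\chi(g)\neq1$ in \eqref{eq:comm}, we see that every cocycle vanishes on $K$.
\end{proof}

\begin{proposition}\label{prop:surgery}
Let $M_0$ be a $3$-manifold and $\varphi_0\colon\pi_1(M_0)\to\Gamma$ a surjective homomorphism. Then there are a $3$-manifold $M$ and a surjection $\varphi\colon\pi_1(M)\to\Gamma$ such that:
\begin{enumerate}
\item $\varphi_*[M]=(\varphi_0)_*[M_0]$ in $H_3(\Gamma;\Z)$;
\item the image of $H_2(M;\Z)$ in $H_2(\Gamma;\Z)$ contains that of $H_2(M_0;\Z)$;
\item every nontrivial character $\chi$ of $\pi_1(M)$ with $H^1(M;\C_\chi)\neq0$ factors through $\Gamma$, and for such $\chi$ the map $\varphi^*\colon H^1(\Gamma;\C_\chi)\to H^1(M;\C_\chi)$ is an isomorphism.
\end{enumerate}
\end{proposition}

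\begin{proof}
Among the pairs $(M,\varphi)$ with $\varphi$ surjective that satisfy (1) and (2), choose one that minimizes the finite sum
$$
h(M)=\sum_{\chi\neq1}\dim H^1(M;\C_\chi).
$$
Put $\pi=\pi_1(M)$ and $K=\ker\varphi$. By Lemma~\ref{lem:inflation}, it suffices to show that every cocycle for a nontrivial character vanishes on $[\pi,K]$. Suppose instead that $\zeta(\gamma)\neq0$, where $\gamma\in[\pi,K]$ and $\zeta$ is a cocycle for $\chi_1\neq1$.

Represent $\gamma$ by a knot, which is null-homologous. Let $Y$ be its exterior, $\mu$ its meridian, and $\lambda$ the longitude that bounds in $Y$. Let $M(n)$ be the Dehn filling of $Y$ along $\mu+n\lambda$, so that $M(0)=M$.

The map $M\to B\Gamma$ can be taken constant on a tubular neighborhood of the knot, since $\gamma\in K$. Its restriction to $Y$ therefore extends to $M(n)$ by a constant map. The extension is surjective on $\pi_1$ and represents the same class in $H_3(\Gamma)$. Every class in $H_2(M)$ comes from $H_2(Y)$, because the knot is null-homologous. So $M(n)$ also satisfies (1) and (2).

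Moreover, $H_1(M(n))=H_1(Y)/\langle\mu\rangle=H_1(M)$. Thus $M(n)$ and $M$ have the same characters, and these are trivial on $\partial Y$. For a character $\chi$, consider
$$
r_\chi\colon H^1(Y;\C_\chi)\longrightarrow\C^2,\qquad [\zeta']\longmapsto(\zeta'(\mu),\zeta'(\lambda)).
$$
By Poincar\'e duality, the images of $r_\chi$ and $r_{\bar\chi}$ have complementary dimensions. They are complex conjugate, so the image of $r_\chi$ is a line. We have
$$
H^1(M(n);\C_\chi)=r_\chi^{-1}(\ell_n),\qquad \ell_n=\{(s,t)\mid s+nt=0\}.
$$
Choose $n$ so that $\ell_n$ differs from the images of all the finitely many maps $r_\chi$. Then $H^1(M(n);\C_\chi)=\ker r_\chi\subset H^1(M;\C_\chi)$ for all $\chi$. The inclusion is strict for $\chi_1$, because $\zeta(\lambda)\neq0$. Hence $h(M(n))<h(M)$, a contradiction.
\end{proof}

\subsection{The group $\Gamma$}
Let $Y_j\subset\mathbb P^{s_j}$ be the Zariski closure of $\{(1:x)\mid x\in\Sigma_j\}$. Take $e\geq1$ so large that each $Y_j$ is cut out by forms of degree $e$. Let $\cP_j$ be the group of functions $\Sigma_j\to\Z$ that are given by integer polynomials of degree at most $e$. It is free abelian of finite rank. Put $L_j=\cP_j\oplus\cP_j$.

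We work in the group $G^{\Sigma_j}$ of all functions $\Sigma_j\to G$. For $f\in\cP_j$, it contains the elements $x\mapsto a^{f(x)}$ and $x\mapsto b^{f(x)}$. By Lemma~\ref{lem:G}(1), there are three homomorphisms $\iota_j^0,\iota_j^+,\iota_j^-\colon G\to G^{\Sigma_j}$, defined by
$$
\iota^0_j(g)(x)=g,\qquad \iota_j^\pm(g)(x)=\theta_{2x_1\pm1}(g).
$$
Let $\Gamma_j$ be the subgroup generated by all these elements and by the images of the three homomorphisms, and put
$$
\Gamma=\Gamma_1\times\cdots\times\Gamma_l .
$$
This group is finitely generated. For $x\in\Sigma_j$, let $\ev_x\colon\Gamma\to G$ be the projection to $\Gamma_j$ followed by evaluation at $x$. It is surjective.

Checking on generators, we see that the character $\chi_j=\omega\circ\ev_x$ does not depend on $x\in\Sigma_j$. In the same way, for each $\gamma\in\Gamma$ the functions $x\mapsto u(\ev_x\gamma)$ and $x\mapsto v(\ev_x\gamma)$ belong to $\cP_j$. Together they define a cocycle $\delta_j\colon\Gamma\to L_j$, where $\Gamma$ acts on $L_j$ through $\chi_j$. Its restriction to $\Gamma_j\cap\ker\chi_j$ is a surjective homomorphism.

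\begin{lemma}\label{lem:Gamma}
If $\chi$ is a nontrivial character of $\Gamma$ with $H^1(\Gamma;\C_\chi)\neq0$, then $\chi=\chi_j$ for some $j$. Moreover, $\xi\mapsto[\xi\circ\delta_j]$ is an isomorphism $\Hom(L_j,\R)\to H^1(\Gamma;\R_{\chi_j})$.
\end{lemma}

\begin{proof}
The pairs $(\delta_j,\chi_j)$ define a surjection
$$
\Gamma\longrightarrow\prod_j\bigl(L_j\rtimes\{\pm1\}\bigr)=L\rtimes F,\qquad L=\bigoplus_jL_j,\quad F=\{\pm1\}^l .
$$
Its kernel consists of functions with values of the form $(0,0,z)$, so it is central. By Lemma~\ref{lem:inflation}, we may replace $\Gamma$ by $L\rtimes F$. Since $F$ is finite, $H^1(L\rtimes F;\C_\chi)=H^1(L;\C_\chi)^F$. This vanishes if $\chi$ is nontrivial on $L$, and it equals $\Hom_F(L,\C_\chi)$ otherwise. The last space is $\Hom(L_j,\C)$ if $\chi=\chi_j$, and is zero for the other characters of $F$.
\end{proof}

We identify $\bigwedge^2H^1(\Gamma;\R_{\chi_j})$ with the space of real alternating forms on $L_j$. For $x\in\Sigma_j$, the element $[u\circ\ev_x]\wedge[v\circ\ev_x]$ is the form
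$$
\beta_x\bigl((f,g),(f',g')\bigr)=f(x)g'(x)-f'(x)g(x).
$$
Let $U_j$ be the real span of the forms $\beta_x$, for $x\in\Sigma_j$.

\subsection{The manifold $M$}
Choose finitely many generators for the subgroup of $\bigwedge^2L_j$ on which all the forms $\beta_x$ vanish. The $\beta_x$ are integral, so an alternating form lies in $U_j$ if and only if it vanishes on these generators.

Let $r=\sum_{i=1}^g m_i\wedge m_i'$ be one of the generators. Lift $m_i,m_i'$ to elements $\gamma_i,\gamma_i'\in\Gamma_j\cap\ker\chi_j$. Then
$$
\ev_x\Bigl(\prod_i[\gamma_i,\gamma_i']\Bigr)=(0,0,2\beta_x(r))=1\qquad\text{for all }x\in\Sigma_j,
$$
so this product of commutators is trivial in $\Gamma$. We obtain a closed oriented surface $S_r$ of genus $g$ and a homomorphism $\pi_1(S_r)\to\Gamma$. With a suitable orientation of $S_r$,
\begin{equation}\label{eq:surface}
\langle\xi\smile\eta,[S_r]\rangle=(\xi\wedge\eta)(r)\qquad\text{for all }\xi,\eta\in H^1(\Gamma;\R_{\chi_j}).
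\end{equation}

Let $M_0$ be the connected sum of the following manifolds, and let $\varphi_0\colon\pi_1(M_0)\to\Gamma$ be given on the summands by the indicated homomorphisms:
\begin{enumerate}[(a)]
\item for each $j$, a copy of $N_0$ with $\iota_j^+$, and a copy of $-N_0$ with $\iota_j^-$;
\item for each $j$, $|c_j|$ copies of $N_0$ with $\iota_j^0$, oriented according to the sign of $c_j$;
\item for each $j$ and each generator $r$, the manifold $S_r\times S^1$, with the homomorphism that factors through $\pi_1(S_r)$;
\item enough copies of $S^1\times S^2$ to make $\varphi_0$ surjective.
\end{enumerate}
The summands in (c) and (d) contribute $0$ to $H_3(\Gamma)$. Let $(M,\varphi)$ be obtained from $(M_0,\varphi_0)$ by Proposition~\ref{prop:surgery}. For $x\in\Sigma_j$, the homomorphism $\rho_x=\ev_x\circ\varphi$ is surjective, and Lemma~\ref{lem:G}(1) gives
\begin{equation}\label{eq:genuine}
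\deg(\rho_x)=(2x_1+1)^2-(2x_1-1)^2+c_j=8x_1+c_j .
\end{equation}

\begin{proposition}\label{prop:upper}
If $\rho\colon\pi_1(M)\to G$ is surjective and $\deg(\rho)\neq0$, then $\deg(\rho)=\den(x)^{4e}(8x_1+c_j)$ for some $j$ and some $x\in\overline\Sigma_j(\Q)$.
\end{proposition}

\begin{proof}
The character $\chi=\omega\circ\rho$ is nontrivial. The classes $[u\circ\rho]$ and $[v\circ\rho]$ are nonzero, because $(u,v)\circ\rho$ maps $\ker\chi$ onto $\Z^2$. By Proposition~\ref{prop:surgery}(3) and Lemma~\ref{lem:Gamma}, we have $\chi=\chi_j\circ\varphi$ for some $j$. Moreover, $\varphi^*$ identifies $\Hom(L_j,\R)$ with $H^1(M;\R_\chi)$. Let $\xi,\eta\in\Hom(L_j,\R)$ correspond to the two classes.

Coboundaries vanish on $\ker\chi$. Hence, on this subgroup,
$$
(u,v)\circ\rho=(\xi,\eta)\circ\delta_j\circ\varphi .
$$
It follows that $(\xi,\eta)$ maps $L_j$ onto $\Z^2$. So $\xi\wedge\eta$ is an integral alternating form of rank two that takes the value $1$.

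By Lemma~\ref{lem:degree}, the cup product of the two classes vanishes in $M$. By Proposition~\ref{prop:surgery}(2), each $[S_r]\in H_2(\Gamma)$ comes from $H_2(M)$. Now \eqref{eq:surface} shows that $\xi\wedge\eta\in U_j$. Therefore
$$
(\xi\wedge\eta)\bigl((f,g),(f',g')\bigr)=S(f,g')-S(f',g),
$$
where $S(f,g)=\sum_x\lambda_xf(x)g(x)$ is a finite real linear combination of evaluations at points of $\Sigma_j$. The symmetric form $S$ is integral, has rank one, and its values generate $\Z$. So $S=\pm\ell\otimes\ell$ for a surjective homomorphism $\ell\colon\cP_j\to\Z$.

Identify polynomials of degree at most $e$ with forms of degree $e$ in $X_0,\ldots,X_{s_j}$. Since $S(f,g)$ depends only on the product $fg$, we have $\ell(m_1)\ell(m_2)=\ell(m_3)\ell(m_4)$ for all monomials of degree $e$ with $m_1m_2=m_3m_4$. These are the equations of the Veronese variety. As the integers $\ell(m)$ are coprime, there is a primitive integer vector $X=(X_0,\ldots,X_{s_j})$ such that, after possibly changing the sign of $\ell$,
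$$
\ell(f)=f(X)\qquad\text{for every form $f$ of degree $e$}.
$$
The forms of degree $e$ that vanish on $Y_j$ are zero in $\cP_j$, so they vanish at $X$. By the choice of $e$, the vector $X$ represents a point of $Y_j$.

It remains to compute the degree. The quadratic form $Q$ of Lemma~\ref{lem:degree} is defined on all of $U_j$, since each $\beta_x$ comes from the homomorphism $\rho_x$. Regard $U_j$, through $S$, as a space of symmetric bilinear forms on the forms of degree $e$. Extend $Q$ arbitrarily to a quadratic form on the space of all such bilinear forms. For a real vector $X'$, let $\ell_{X'}$ denote evaluation at $X'$. Then
$$
\Psi(X')=Q(\ell_{X'}\otimes\ell_{X'})
$$
is a real homogeneous polynomial of degree $4e$ in $X'$, and $\deg(\rho)=\Psi(X)$.

By \eqref{eq:genuine}, $\Psi(1,x)=8x_1+c_j$ for every $x\in\Sigma_j$. So the homogeneous polynomial $\Psi-X_0^{4e-1}(8X_1+c_jX_0)$ vanishes on a Zariski dense subset of $Y_j$, and hence on $Y_j$. We conclude that
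$$
\deg(\rho)=X_0^{4e-1}(8X_1+c_jX_0).
$$
In particular $X_0\neq0$. The point $x=(X_1/X_0,\ldots,X_{s_j}/X_0)$ lies in $\overline\Sigma_j(\Q)$, and $\den(x)=|X_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
We claim that $\pi_1(M)$ does not surject onto $\Z/4*\Z/4$. Otherwise, let $\chi$ be the character that sends both standard generators to $i$. The space $H^1(\Z/4*\Z/4;\C_\chi)$ is one-dimensional, and it injects into $H^1(M;\C_\chi)$. By Proposition~\ref{prop:surgery}(3) and Lemma~\ref{lem:Gamma}, $\chi$ would then be real, which it is not.

Proposition~\ref{prop:surj} therefore applies. By \eqref{eq:genuine} and Proposition~\ref{prop:upper}, the manifold $M\#(S^1\times S^2)$ has the required properties.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:exact}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2), and (2) implies (1) by \cite{LU}. Suppose that $A$ is recursively enumerable and contains $T_k$.

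For each $j\in\{0,\ldots,7\}$ such that $A_j=\{n\mid 8n+j\in A\}$ is nonempty, let $W_j$ be the system given by Theorem~\ref{thm:gap} for $A_j$. Put $\Sigma_j=W_j(\Z)$ and $c_j=j$, and note that $\overline\Sigma_j(\Q)\subset W_j(\Q)$. Apply Theorem~\ref{thm:sandwich}, with $e$ so large that
$$
4e-1=km+i,\qquad 0\leq i<k,\qquad m\geq k+3 .
$$
We obtain a $3$-manifold $M$ with $A\subset D(M,N)$.

Let $d\in D(M,N)$ be nonzero. Then $d=q^{4e}(8x_1+j)$, where $x\in W_j(\Q)$ and $q=\den(x)$. If $q=1$, then $x_1\in A_j$, and so $d\in A$. Otherwise $q>x_1^2+2$, so $q\geq3$, and the integer $r=q(8x_1+j)$ satisfies
$$
|r|\leq q(8\sqrt q+7)\leq q^4 .
$$
Thus $d=(q^ir)(q^m)^k$ with $|q^ir|\leq q^{k+3}\leq q^m$. Hence $d\in T_k\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We first show that $A$ is a finite union of sets of the following three kinds:
\begin{enumerate}[(i)]
\item a single integer $\{a\}$;
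\item a progression $\{a+bn\mid n\geq0\}$ with $ab>0$ and $8\mid b$;
\item a set $f(\Z^s)$ that is closed under multiplication by positive integers, where $f$ is an integral form of positive even degree.
\end{enumerate}
Every arithmetic progression is a finite union of sets of kinds (i) and (ii). Put $\nu=w_1^2+\cdots+w_4^2$. The set $d\,\Z_{\geq0}$ is of kind (iii), with $f=d\nu$. Sets of kind (iii) are closed under products, as one sees by multiplying forms in disjoint variables. They are also closed under sums, because multiplying $f$ by $\nu$, in new variables, raises the degree by two without changing the set of values. Every additive submonoid of $\Z$ is a finite sum of sets $d\,\Z_{\geq0}$ \cite[Proposition 2.1]{CMVV}. So each $C\in\mathcal C$ is of kind (iii), and $F\cdot C$ is a finite union of such sets.

For a set $A'$ of each kind, we now give finitely many pairs $(\Sigma,c)$ with two properties. First, the sets $\{8x_1+c\mid x\in\Sigma\}$ have union $A'$. Second, if $e$ is large and sufficiently divisible, then
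$$
d=q^{4e}(8x_1+c)\in A'\qquad\text{for all }x\in\overline\Sigma(\Q),\text{ where }q=\den(x).
$$
The theorem then follows from Theorem~\ref{thm:sandwich}, applied to all the pairs at once.

For (i), take $\Sigma=\{0\}\subset\Z$ and $c=a$.

For (ii), take $c=a$ and fix a $|b|$-admissible pair. Let $\Sigma$ be the set of integer solutions of $x_1=(b/8)\nu(w)$, together with one copy of \eqref{eq:shield} for each of $y=w_1,\ldots,w_4$. The first property follows from Lemma~\ref{lem:shield}(1) and the four squares theorem. By Lemma~\ref{lem:shield}(2), $q$ is coprime to $b$. So $q^{4e}\equiv1\pmod b$ when $e$ is divisible by the order of $(\Z/b)^*$. Then $d=a+bn$, where
$$
n=\frac{a(q^{4e}-1)}{b}+q^{4e-2}\nu(qw)
$$
is a nonnegative integer.

For (iii), take the nonempty sets among $\{(x_1,w)\in\Z^{1+s}\mid f(w)=8x_1+c\}$, for $c=0,\ldots,7$. If $4e\geq\deg f$, then $d=q^{4e-\deg f}f(qw)\in A'$.
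\end{proof}

\begin{example}
Each of the following sets equals $D(M,N)$ for some $3$-manifold $M$.
\begin{enumerate}
\item The progression $\{-mb,\ldots,-b,0,b,2b,\ldots\}$, for $m\geq0$ and $b\neq0$, and more generally every set containing $0$ that is eventually periodic in both directions. This follows from Theorem~\ref{thm:exact}.
\item The complement in $\Z$ of any recursive set of squarefree integers, such as the primes or the twin primes. This is Theorem~\ref{thm:main} with $k=2$.
\item The union of the set of primes with $T_k$, for any $k$. This follows from Corollary~\ref{cor:main}.
\end{enumerate}
\end{example}

\end{document}
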